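\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.28in,textheight=8.8in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ct}{\mathcal C_\theta}
\newcommand{\Hh}{\overline{\mathbb R^{n+1}_+}}
\newcommand{\Sp}{\mathbb S^n_+}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Capillary dual Orlicz--Minkowski flows]
{A short proof of the flow theorems for the capillary dual Orlicz--Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Gao recently proved long-time existence and convergence for two Gauss
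curvature flows attached to the capillary dual Orlicz--Minkowski problem.
We give a shorter proof of these theorems. In a flat chart, the principal
radii are bounded by Pogorelov's classical test function, corrected by the
height of the hypersurface above its supporting plane. The height rules out
boundary maxima, and no prior bound on the Gauss curvature is needed.
Uniqueness and exponential convergence follow from a single comparison
argument, which also gives the optimal rate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $n\ge2$ and $\theta\in(0,\pi/2)$, put $e=-E_{n+1}$, and let
\[
 \Hh=\{y=(y',y_{n+1}):y_{n+1}\ge0\},\qquad
 \Ct=\{\xi\in\Hh:|\xi-\cos\theta\,e|=1\}.
\]
A strictly convex hypersurface $\Sigma\subset\Hh$ is \emph{capillary} if it
meets $\partial\Hh$ at the angle $\theta$. It is then parametrized over $\Ct$
through its outer normal $\nu=\xi-\cos\theta\,e$. We write $h$ for its support
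function, $X=\nabla h+h\nu$ for its position vector, $K$ for its Gauss
curvature, and $\widehat\Sigma$ for the body it cuts off. The cap $\Ct$ has
support function $l=1+\cos\theta\langle\nu,e\rangle$.

Throughout, $f$, $\phi$ and $G$ are positive smooth functions on $\Ct$,
$(0,\infty)$ and $\Hh\setminus\{0\}$, respectively. The capillary dual
Orlicz--Minkowski problem asks for $h>0$ with $\nabla^2h+h\sigma>0$ and a
constant $c>0$ such that
\begin{equation}\label{eq:problem}
 c\,\phi(h)G(X)\det(\nabla^2h+h\sigma)=f\quad\text{in }\Ct,\qquad
 \nabla_\mu h=\cot\theta\,h\quad\text{on }\partial\Ct.
\end{equation}
Here $\sigma$ is the round metric and $\mu$ is the outward conormal.

For closed hypersurfaces, the dual and $L_p$ dual Minkowski problems go back
to~\cite{HLYZ,LYZ}, and their Orlicz version was treated by flows
in~\cite{CLLX,LiuLu}. The capillary Minkowski problem is due to
Mei--Wang--Weng~\cite{MWW}. Capillary Gauss curvature flows appear
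in~\cite{HHI,LiLiu,MWWFlow,MW}, and the weights $\phi(s)=s^{1-p}$,
$G(y)=|y|^{q-n-1}$ are studied in~\cite{GaoLp,HHY,HHYFlow}. The general
equation~\eqref{eq:problem} was treated by Gao~\cite{Gao}. The results stated
below are Gao's, apart from the small improvements noted after them. Our
contribution is the proof.

\subsection{The curvature flow and the main results}
Let $\Sigma_0$ be a smooth strictly convex capillary hypersurface with support
function $h_0>0$, and put $\widetilde\nu=\nu+\cos\theta\,e$. Starting from
$\Sigma_0$, we consider
\begin{equation}\label{eq:flow}
 \partial_tX=X-\eta(t)\frac{fhK}{l\,\phi(h)G(X)}\,\widetilde\nu,\qquad
 \langle\widetilde\nu,e\rangle=0\ \text{ on the boundary}.
\end{equation}
The factor $\eta$ is either identically $1$ or given by
\begin{equation}\label{eq:eta}
 \eta=\frac{\mathcal N}{\mathcal D},\qquad
 \mathcal N=\int_{\Ct}\frac{hG(X)}K\,\dd\sigma,\qquad
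 \mathcal D=\int_{\Ct}\frac{fh}{\phi(h)}\,\dd\sigma.
\end{equation}
As in~\cite{Gao}, solutions are taken up to tangential reparametrization.
Their support functions are smooth for $t>0$ and of class $C^{2,1}$ up to
$t=0$. We call an object \emph{even} if it is invariant under
$y\mapsto(-y',y_{n+1})$.

\begin{theorem}\label{thm:even}
Let $f$, $G$ and $\Sigma_0$ be even. Assume either
\begin{equation}\tag{A+}\label{ass:plus}
 \int_0^1\frac{\dd s}{\phi(s)}<\infty,\qquad
 \int_1^\infty\frac{\dd s}{\phi(s)}=\infty,\qquad
 \int_{B_1\cap\Hh}G<\infty,
\end{equation}
or
\begin{equation}\tag{A--}\label{ass:minus}
 \int_1^\infty\frac{\dd s}{\phi(s)}<\infty,\qquad
 \int_{B_1\cap\Hh}G=\infty,\qquad
 \int_{\Hh\setminus B_1}G<\infty.
\end{equation}
With $\eta$ as in~\eqref{eq:eta}, the flow exists for all time and remains
even, smooth, strictly convex and capillary. Along a sequence $t_j\to\infty$
it converges in $C^\infty$ to an even solution of~\eqref{eq:problem}, where
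$c$ is the value of $\mathcal D/\mathcal N$ at the limit. The weighted volume,
which is $\int_{\widehat\Sigma_t}G$ under~\eqref{ass:plus} and
$\int_{\Hh\setminus\widehat\Sigma_t}G$ under~\eqref{ass:minus}, keeps its
initial value along the flow and at the limit.
\end{theorem}

For $\eta\equiv1$, barriers take the place of symmetry.

\begin{theorem}\label{thm:barrier}
Suppose that $0<s_-<s_+$ satisfy
\begin{equation}\label{ass:barriers}
 s_-^n\phi(s_-l(\xi))G(s_-\xi)>f(\xi)>s_+^n\phi(s_+l(\xi))G(s_+\xi)
 \qquad\text{on }\Ct,
\end{equation}
and that $s_-l<h_0<s_+l$. Then the flow with $\eta\equiv1$ has a unique smooth
strictly convex capillary solution for all time, and $s_-l<h<s_+l$ throughout.
Along a sequence $t_j\to\infty$ it converges in $C^\infty$ to a solution
of~\eqref{eq:problem} with $c=1$.
\end{theorem}

\begin{corollary}\label{cor:scales}
Suppose that $s^n\phi(sl(\xi))G(s\xi)$ tends to $\infty$ as $s\to0$ and to $0$
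as $s\to\infty$, uniformly on $\Ct$. Then~\eqref{eq:problem} has a smooth
solution with $c=1$ for every $f$.
\end{corollary}

\begin{theorem}\label{thm:unique}
Suppose that, for some $\delta_*>0$,
\begin{equation}\tag{U}\label{ass:U}
 n+\frac{s\phi'(s)}{\phi(s)}+\langle D\log G(y),y\rangle\le-\delta_*
 \qquad(s>0,\ y\in\Hh\setminus\{0\}).
\end{equation}
Then~\eqref{eq:problem} with $c=1$ has exactly one smooth solution $h_*$. For
every $\Sigma_0$, the flow with $\eta\equiv1$ has a unique solution for all
time, and for $t\ge1$ and $k\ge0$,
\begin{equation}\label{eq:rates}
 \|\partial_t\log h\|_{C^0}+\|h-h_*\|_{C^k}+\|X[h]-X[h_*]\|_{C^k}
 \le C_ke^{-\delta_*t}.
\end{equation}
\end{theorem}

\begin{remark}
In~\cite{Gao}, Theorems~\ref{thm:barrier} and~\ref{thm:unique} are stated for
$\Sigma_0=s_0\Ct$, and the three terms in~\eqref{eq:rates} decay at the rates
$\omega$, $\omega/(k+1)$ and $\omega/(k+2)$ for some $\omega>0$. The
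conditions on $\int_1^\infty\dd s/\phi$ in Theorem~\ref{thm:even} are not used
in our proof.
\end{remark}

\subsection{Outline of the proof}
The heart of the matter is the curvature estimate. Following
Hu--Hu--Ivaki~\cite{HHI}, Gao first bounds $K$ from above and from below. The
principal radii are then estimated with the function
$\log\sigma_1+\log\sigma_{n-1}+ah+b|\nabla h|^2$, where $\sigma_k$ is the
$k$-th elementary symmetric function of the radii. Hu--Hu--Yang
\cite{HHY,HHYFlow} use $\log\sigma_1+ah+b|\nabla(h/l)|^2$ for power weights,
and Gao remarks that this function also works in general. In the flow setting,
this route too begins with both bounds on $K$.

We write the flow as a Euclidean Monge--Amp\`ere equation for a function $U$
on a ball, and use
\[
 Q=\log U_{\zeta\zeta}+\tfrac b2|DU|^2+\beta z-aU,\qquad z=X_{n+1}.
\]
The first two terms are Pogorelov's~\cite{Pog}; see
also~\cite[Chapter 17]{GT}. The new ingredient is the height $z$. Every
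unfavorable boundary term is at most a multiple of the double normal
derivative $U_{nn}$, while the normal derivative of $z$ is exactly
$-\tan\theta\,U_{nn}$. In the interior, $z$ costs almost nothing, because it
is a component of the position vector. The term $-aU$ absorbs everything that
involves the speed. No commutator terms occur, and the lower bound on $K$
becomes a consequence of the estimate. Mei--Weng~\cite{MW} use the height
$\xi_{n+1}$ of the fixed cap in a test function; its normal derivative does
not carry the factor $U_{nn}$.

The other ingredients are adapted from earlier work. The chart is classical,
and is recorded for capillary hypersurfaces in~\cite[Section 2]{HHY}. The
boundary identities~\eqref{eq:bdry} are flat versions of those
in~\cite{HHI,MWW,MWWFlow}; compare~\cite{LTU}. The upper bound on $K$ uses
Tso's quotient~\cite{Tso}, as in~\cite{Gao,HHI}. The monotone functionals and
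the compactness argument of Section~\ref{sec:lower} come
from~\cite{CLLX,Gao,HHYFlow,LiuLu}. We rely only on the standard facts
collected in Sections~\ref{sub:geom} and~\ref{sub:parabolic}, and on no
estimate from the capillary literature.

\section{Preliminaries}\label{sec:prelim}

\subsection{Capillary geometry}\label{sub:geom}
Let $R=\tan\theta$, $\Omega=\{x\in\mathbb R^n:|x|<R\}$ and
$\lambda=\sqrt{1+|x|^2}$. Parametrize $\Ct$ over $\Ob$ by $\nu=(x,1)/\lambda$,
and put $U=\lambda h$. This is the restriction of the one-homogeneous support
function to the points $(x,1)$. Subscripts denote Euclidean derivatives,
repeated indices are summed, and $(U^{ij})=(D^2U)^{-1}$. The classical
formulas for the position vector and the curvature are
\begin{equation}\label{eq:chart}
 X=(DU,z),\qquad z=U-x\cdot DU,\qquad K^{-1}=\lambda^{n+2}\det D^2U.
\end{equation}
Strict convexity means $D^2U>0$. The boundary condition
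in~\eqref{eq:problem} says that $z=0$, that is,
\begin{equation}\label{eq:robin}
 x\cdot DU=U\qquad\text{on }\partial\Omega.
\end{equation}
The cap $\Ct$ corresponds to $\ell=\lambda l=\lambda-\cos\theta$.

Call $U\in C^2(\Ob)$ \emph{admissible} if $U>0$, $D^2U>0$
and~\eqref{eq:robin} holds. Admissible functions form a convex cone. Since
$z_i=-x_kU_{ki}$, the height decreases along rays, so $z\ge0$. Also $X\ne0$,
because $\langle X,(x,1)\rangle=U$. Smooth admissible functions correspond
exactly to smooth strictly convex capillary hypersurfaces with $h>0$;
see~\cite[Proposition 2.4]{MWW}. Indeed, $\Sigma=X(\Ob)$ is the graph of
$-U^*$ over $\{U^*\le0\}$, where $U^*$ is the Legendre transform, and
\begin{equation}\label{eq:body}
 \widehat\Sigma=\{y\in\Hh:\ x\cdot y'+y_{n+1}\le U(x)\text{ for all }x\in\Ob\}.
\end{equation}
In particular,
\begin{equation}\label{eq:C1}
 |X|\ge\min h,\qquad R|DU|+z\le\max U.
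\end{equation}

Since $\langle\widetilde\nu,\nu\rangle=l$, the normal component
of~\eqref{eq:flow} is
\begin{equation}\label{eq:scalar}
 U_t=U-\eta H[U],\qquad H[U]=\frac{e^{\psi(x,U,DU)}}{\det D^2U},
\end{equation}
where
\[
 e^{\psi(x,u,p)}=\frac{f\,u}{\lambda^{n+2}\,\phi(u/\lambda)\,G(p,u-x\cdot p)}.
\]
Conversely, for an admissible solution of~\eqref{eq:scalar}, the velocity of
$X=(DU,z)$ and the velocity in~\eqref{eq:flow} have the same normal component,
and both are horizontal on the boundary. Their difference is therefore tangent
to $\Sigma_t$ and to $\partial\Sigma_t$. From now on, a \emph{solution} is an
admissible solution of~\eqref{eq:scalar}.

For admissible $U$ and $\widetilde U$, integration along the segment joining
them gives
\begin{equation}\label{eq:linear}
 H[\widetilde U]-H[U]=\mathcal P(U-\widetilde U).
\end{equation}
Here $\mathcal P$ is a linear elliptic operator whose principal coefficients
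are the averages of $HU^{ij}$ over the segment.

\subsection{Parabolic theory}\label{sub:parabolic}
We write $\mathcal C^{k+\alpha}$ for the parabolic H\"older space
$C^{k+\alpha,(k+\alpha)/2}$. Besides the weak maximum principle, we use two
standard results.

\smallskip\noindent
(P1) \emph{Schauder theory} \cite[Chapter IV]{LSU}, \cite{Lieberman}. Consider
a linear uniformly parabolic equation on $\Ob\times[0,T]$, $T\le1$, with the
boundary condition~\eqref{eq:robin}. Suppose that the coefficients and the
right-hand side are in $\mathcal C^\alpha$, and that the initial value is in
$C^{2+\alpha}$ and satisfies~\eqref{eq:robin}. Then there is a unique solution
in $\mathcal C^{2+\alpha}$, and its norm is bounded by those of the data with
a constant independent of $T$. If the coefficients are bounded in
$\mathcal C^{k+\alpha}$, then the $\mathcal C^{k+2+\alpha}$ norm of a solution
at times $t\ge\varepsilon$ is bounded by $C_\varepsilon$ times the sum of its
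supremum and the $\mathcal C^{k+\alpha}$ norm of the right-hand side. By the
usual difference quotient argument, a $\mathcal C^{2+\alpha}$ solution
of~\eqref{eq:scalar} with $\eta\in C^{(k+\alpha)/2}$ lies in
$\mathcal C^{k+2+\alpha}$ at later times, with corresponding bounds.

\smallskip\noindent
(P2) \emph{The interior Evans--Krylov estimate} \cite{Wang}; see
also~\cite[Section 5]{Chu}. Let $v\in C^{2,1}$ solve $v_t=\Psi(D^2v,x,t)$ in
$B_1\times(-1,0]$, where $\Psi(M,x,t)$ is concave and uniformly elliptic in
$M$. Suppose that $|v|+|\Psi(0,\cdot,\cdot)|\le\Lambda$ and
\[
 |\Psi(M,x,t)-\Psi(M,y,s)|\le\Lambda(1+|M|)\bigl(|x-y|+|t-s|^{1/2}\bigr).
\]
Then $\|v\|_{\mathcal C^{2+\alpha}(B_{1/2}\times(-1/4,0])}\le C$, where
$\alpha\in(0,1)$ and $C$ depend only on $n$, $\Lambda$ and the ellipticity
constants.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $U,\widetilde U\in C^{2,1}(\Ob\times[0,T])$ be admissible at each time,
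with $U_t\le U-H[U]$ and $\widetilde U_t\ge\widetilde U-H[\widetilde U]$. If
$U\le\widetilde U$ at $t=0$, then $U\le\widetilde U$ on $[0,T]$.
\end{lemma}

\begin{proof}
By~\eqref{eq:linear}, $Z=U-\widetilde U$ satisfies $Z_t\le Z+\mathcal PZ$.
Hence $Z/\ell$ satisfies a linear parabolic inequality with bounded
coefficients. Its normal derivative vanishes by~\eqref{eq:robin}, so the
maximum principle applies.
\end{proof}

\subsection{Weighted volumes and short-time existence}
Let $\rho$ be the radial function of $\widehat\Sigma$ on the upper hemisphere
$\Sp$. For $\Gamma\in C^\infty(\Hh\setminus\{0\})$, put
\[
 V_\Gamma=\int_{\Sp}\int_1^{\rho(\omega)}\Gamma(s\omega)s^n\,\dd s\,\dd\omega.
\]
Radial projection gives $\rho^{n+1}\dd\omega=hK^{-1}\dd\sigma$.
By~\eqref{eq:body}, $1/\rho(\omega)=\max_\nu\langle\omega,\nu\rangle/h$, and
the maximum is attained only at the normal at $\rho\omega$. So any admissible
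variation has $\dot\rho/\rho=\dot h/h$. Therefore
\begin{equation}\label{eq:variation}
 \dot V_\Gamma=\int_{\Ct}\frac{\Gamma(X)}K\,\dot h\,\dd\sigma,\qquad
 \mathcal N=\int_{\Sp}G(\rho\omega)\rho^{n+1}\,\dd\omega.
\end{equation}
The second formula shows that $\mathcal N$ differs by a constant from
$V_\Gamma$ with $\Gamma=(n+1)G+\langle y,DG\rangle$. Thus the variation
of~\eqref{eq:eta} involves no derivative of $\dot U$:
\begin{equation}\label{eq:kernel}
 \dot\eta=\int_\Omega\kappa\,\dot U\,\dd x,
\end{equation}
where $\kappa$ is a smooth function of $x,U,DU,D^2U,\mathcal N,\mathcal D$.
When $\eta\equiv1$, we set $\kappa=0$.

\begin{lemma}[Short-time existence]\label{lem:short}
Let $U_0$ be smooth and admissible. For either choice of $\eta$, there is a
unique $\mathcal C^{2+\alpha}$ solution with initial value $U_0$ for a short
time. It is even if $f$, $G$ and $U_0$ are even.

Every $\mathcal C^{2+\alpha}$ solution is smooth for $t>0$. Its derivatives at
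times $t\ge\varepsilon$ are bounded in terms of $\varepsilon$, its
$\mathcal C^{2+\alpha}$ norm, and positive lower bounds for $U$ and $D^2U$.
\end{lemma}

\begin{proof}
We use the usual contraction argument. Let
$\mathcal P_0=\eta[U_0]H[U_0]U_0^{ij}\partial_i\partial_j$. Let $\mathcal B$
be the set of $W\in\mathcal C^{2+\alpha}(\Ob\times[0,T])$ of norm at most
$\Lambda$ that satisfy the initial and boundary conditions. If $T$ is small in
terms of $\Lambda$, each $W(\cdot,t)$ is $C^2$-close to $U_0$ and hence
admissible. Let $\mathcal TW$ solve
\[
 (\partial_t-\mathcal P_0)\,\mathcal TW=W-\eta[W]H[W]-\mathcal P_0W
\]
with the same initial and boundary conditions. If two elements of $\mathcal B$
differ by $Z$, then by~\eqref{eq:linear} and~\eqref{eq:kernel} the right-hand
sides differ by
\[
 p^{ij}Z_{ij}+p^iZ_i+pZ+\tilde p\int_\Omega\bar\kappa Z\,\dd x.
\]
All coefficients are bounded in $\mathcal C^\alpha$ by $C(\Lambda)$, and both
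$p^{ij}$ and $Z$ vanish at $t=0$. So this expression has $\mathcal C^\alpha$
norm at most $C(\Lambda)T^{\alpha/2}\|Z\|_{\mathcal C^{2+\alpha}}$. By (P1),
$\mathcal T$ has Lipschitz constant $C(\Lambda)T^{\alpha/2}$, while
$\mathcal TU_0$ is bounded independently of $\Lambda$ and $T$. For $\Lambda$
large and then $T$ small, $\mathcal T$ is a contraction of $\mathcal B$. This
gives existence and uniqueness, and uniqueness gives evenness.

If $U\in\mathcal C^{k+\alpha}$ with $k\ge2$, then
$\eta'=\int_\Omega\kappa U_t\,\dd x$ lies in $C^{(k-2+\alpha)/2}$. By (P1),
$U\in\mathcal C^{k+2+\alpha}$ at later times. Induction proves the last
assertions.
\end{proof}

\section{Monotonicity formulas and lower-order estimates}\label{sec:lower}

Let $U$ be the solution on its maximal interval $[0,T)$. Constants $C$ are
independent of $t$ and $T$. Put
\[
 \Phi(s)=\int_1^s\frac{\dd r}{\phi(r)},\qquad
 J=\int_{\Ct}f\Phi(h)\,\dd\sigma,\qquad
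 w=\frac{h_t}h=1-\frac{\eta fK}{\phi(h)G(X)},\qquad
 \dd m=\frac{hG(X)}K\,\dd\sigma.
\]

\begin{lemma}\label{lem:monotone}
For either choice of $\eta$,
\begin{equation}\label{eq:monotone}
 \frac{\dd}{\dd t}(J-V_G)=-\frac1\eta\int_{\Ct}w^2\,\dd m.
\end{equation}
If $\eta=\mathcal N/\mathcal D$, then $V_G$ is constant and $J$ is
nonincreasing.
\end{lemma}

\begin{proof}
We have $V_G'=\int w\,\dd m$ by~\eqref{eq:variation}, and
$J'=\eta^{-1}\int(1-w)w\,\dd m$. This settles the case $\eta\equiv1$. If
$\eta=\mathcal N/\mathcal D$, then
$\int w\,\dd m=\mathcal N-\eta\mathcal D=0$.
\end{proof}

The weighted volume in Theorem~\ref{thm:even} differs from $\pm V_G$ by a
constant, so it is preserved.

\begin{lemma}\label{lem:lower}
Under the hypotheses of Theorem~\ref{thm:even} or Theorem~\ref{thm:barrier},
\begin{equation}\label{eq:low}
 C^{-1}\le U,\ |X|,\ \eta\le C.
\end{equation}
In the case of Theorem~\ref{thm:barrier}, moreover, $s_-l<h<s_+l$.
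\end{lemma}

\begin{proof}
It suffices to bound $h$ from above and below. Then~\eqref{eq:C1} bounds
$|X|=\rho$, and~\eqref{eq:eta} and~\eqref{eq:variation} bound $\eta$.

\smallskip\noindent\emph{The even case.}
If $y\in\widehat\Sigma_t$, then $y^*=(-y',y_{n+1})\in\widehat\Sigma_t$, and
$-\langle y,\nu\rangle\le\langle y^*,\nu\rangle$. Hence
\[
 |\langle y,\nu\rangle|\le h(\xi,t)\qquad(y\in\widehat\Sigma_t,\ \xi\in\Ct).
\]
This has two consequences.

(i) \emph{If $\Phi(h)$ is bounded below, then $h$ is bounded above.} Otherwise
there are $y_j\in\widehat\Sigma_{t_j}$ with $|y_j|\to\infty$ and
$y_j/|y_j|\to\omega$. Then $h(\cdot,t_j)\to\infty$ wherever
$\langle\omega,\nu\rangle\ne0$. Fatou's lemma gives
$\liminf J(t_j)\ge\Phi(\infty)\int f\,\dd\sigma>J(0)$, contrary to
Lemma~\ref{lem:monotone}.

(ii) \emph{If $\inf h=0$, then there are times $t_j$ such that almost every
$y$ lies outside $\widehat\Sigma_{t_j}$ for all large $j$.} Indeed, choose
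$h(\xi_j,t_j)\to0$ with $\nu(\xi_j)\to\nu_\infty$. Every
$y\notin\nu_\infty^\perp$ has this property.

Under~\eqref{ass:plus}, $\Phi$ is bounded below. By (i), the bodies stay in a
fixed half-ball, on which $G$ is integrable. If $\inf h=0$, then (ii) and
dominated convergence give $\int_{\widehat\Sigma_{t_j}}G\to0$, although this
volume is preserved.

Under~\eqref{ass:minus}, if $\inf h=0$, then (ii) and Fatou's lemma give
$\int_{\Hh\setminus\widehat\Sigma_{t_j}}G\to\infty$, which is again
impossible. So $\inf h>0$, and (i) applies.

\smallskip\noindent\emph{The barrier case.}
For $s>0$,
\[
 s\ell-H[s\ell]=s\ell\Bigl(1-\frac f{s^n\phi(sl)G(s\xi)}\Bigr).
\]
By~\eqref{ass:barriers}, $s\ell$ is a subsolution for $s$ slightly larger than
$s_-$, and a supersolution for $s$ slightly smaller than $s_+$.
Lemma~\ref{lem:comparison} gives $s_-l<h<s_+l$.
\end{proof}

\section{Curvature estimates and long-time existence}\label{sec:curvature}

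In this section we assume only~\eqref{eq:low}. Then the derivatives of $\psi$
at $(x,U,DU)$ are bounded. We write $O(1)$ for a quantity bounded in terms of
$n,\theta,f,\phi,G$ and the constant in~\eqref{eq:low}. With
$F=U-U_t=\eta H>0$, the equation becomes
\begin{equation}\label{eq:log}
 \log F+\log\det D^2U=\log\eta(t)+\psi(x,U,DU).
\end{equation}
Since $U$ and $U_t$ satisfy~\eqref{eq:robin}, so do $F$ and $H$ for $t>0$. Put
\[
 L=U^{ij}\partial_i\partial_j-\psi_{p_i}\partial_i-F^{-1}\partial_t.
\]
If a function attains its maximum over $\Ob\times[0,T']$ at a point of
$\Omega\times(0,T']$, then $L$ of it is nonpositive there.

Directly, $LU=n+1-\psi_{p_i}U_i-U/F$. Differentiating~\eqref{eq:log} in $x_k$
gives $LU_k=\psi_{x_k}+\psi_uU_k-U_k/F$. Together with the product rule
$L(uv)=uLv+vLu+2U^{ij}u_iv_j$, these identities yield
\begin{equation}\label{eq:L}
 LU=-\frac UF+O(1),\qquad
 Lz=-\frac zF+O(1),\qquad
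 L\frac{|DU|^2}2=\Delta U-\frac{|DU|^2}F+O(1).
\end{equation}

\subsection{The Gauss curvature}

\begin{lemma}\label{lem:det}
We have $\det D^2U\ge C^{-1}$.
\end{lemma}

\begin{proof}
We must bound $H$ from above. Let $Y=U-\varepsilon\lambda$ with
$\varepsilon=\frac12\inf h$, so that $\varepsilon\le Y\le C$. Consider a
maximum of $H/Y$ over $\Ob\times[0,T']$, where $T'<T$. We may assume that it
occurs at a positive time. On $\partial\Omega$ we have $x\cdot DH=H$ and
$x\cdot DY=U-\varepsilon|x|^2/\lambda>Y$, so the maximum is interior.

Differentiate $\log H+\log\det D^2U=\psi$ in $t$ and use $U_t=U-\eta H$. This
gives
\[
 \eta\,LH=n-\psi_u(U-F)-\psi_{p_i}U_i,
\]
so $LH/H\ge-C(1+1/F)$. Since $D^2\lambda$ is positive definite on $\Ob$,
\eqref{eq:L} gives $LY\le C-C^{-1}\sum_iU^{ii}$. At the maximum,
$D\log H=D\log Y$, and therefore
\[
 0\ge L\log\frac HY=\frac{LH}H-\frac{LY}Y
 \ge C^{-1}\sum_iU^{ii}-C\Bigl(1+\frac1F\Bigr).
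\]
If $F\le1$ at this point, then $H\le1/\eta\le C$. Otherwise
$\sum_iU^{ii}\le C$, and $H=e^\psi\det(U^{ij})\le C$.
\end{proof}

\subsection{The principal radii}

\begin{proposition}\label{prop:C2}
We have $C^{-1}I\le D^2U\le CI$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det}, it suffices to prove the upper bound. For $T'<T$,
maximize
\[
 Q=\log U_{\zeta\zeta}+\tfrac b2|DU|^2+\beta z-aU
\]
over $(x,t)\in\Ob\times[0,T']$ and unit vectors $\zeta$. The positive
constants $b,\beta,a$ will be chosen in this order. The last three terms are
bounded, so it is enough to bound $U_{\zeta\zeta}$ at the maximum. There
$U_{\zeta\zeta}$ is the largest eigenvalue of $D^2U$, and we may assume that
$t>0$ and $U_{\zeta\zeta}\ge1$.

\smallskip\noindent\emph{Case 1: the maximum is interior.}
Rotate the coordinates so that $D^2U$ is diagonal and $\zeta=e_1$.
Differentiating~\eqref{eq:log} twice in $x_1$ gives
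\[
 LU_{11}\ge\frac{F_1^2}{F^2}+\sum_{i,j}\frac{U_{ij1}^2}{U_{ii}U_{jj}}
 -\frac{U_{11}}F-C_1U_{11}^2.
\]
Keeping only the terms with $j=1$ in the sum, we obtain
\[
 L\log U_{11}=\frac{LU_{11}}{U_{11}}-\sum_i\frac{U_{11i}^2}{U_{ii}U_{11}^2}
 \ge-\frac1F-C_1U_{11}.
\]
Hence, by~\eqref{eq:L},
\begin{equation}\label{eq:interior}
 0\ge LQ\ge(b-C_1)U_{11}+\frac{aU-1-b|DU|^2-\beta z}F-C(a+b+\beta).
\end{equation}

\smallskip\noindent\emph{Case 2: the maximum is on the boundary.}
Rotate so that the point is $Re_n$. Since $z=0$ on $\partial\Omega$, we have
$z_j=0$ and $z_{jj}=z_n/R$ for each $j<n$. In view of $z_i=-x_kU_{ki}$, this
means
\begin{equation}\label{eq:bdry}
 U_{jn}=0,\qquad RU_{jjn}=U_{nn}-U_{jj}\quad(j<n),\qquad z_n=-RU_{nn}.
\end{equation}
After a rotation fixing $e_n$, we may therefore assume that $D^2U$ is diagonal
and that $\zeta=e_k$ for some $k$. We claim that
\begin{equation}\label{eq:claim}
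 (\log U_{kk})_n\le C_2U_{nn}.
\end{equation}
If $k<n$, the left side is nonpositive by~\eqref{eq:bdry}, because $U_{kk}$ is
the largest eigenvalue. If $k=n$, differentiate~\eqref{eq:log} in $x_n$ and
use $F_n=F/R$:
\[
 \frac{U_{nnn}}{U_{nn}}
 =\psi_{p_n}U_{nn}+O(1)-\sum_{j<n}\frac{U_{jjn}}{U_{jj}}.
\]
By~\eqref{eq:bdry}, each $U_{jjn}/U_{jj}\ge-1/R$. As $U_{nn}\ge1$, the claim
follows. Since $U_n=U/R$, we conclude that
\begin{equation}\label{eq:boundary}
 0\le Q_n\le(C_2+bU_n-\beta R)\,U_{nn}-\frac{aU}R.
\end{equation}

\smallskip
The constants $C_1$ and $C_2$ do not depend on $b,\beta,a$. Choose
\[
 b=C_1+1,\qquad
 \beta=\frac{C_2+b\sup|DU|}R,\qquad
 a=\sup\frac{1+b|DU|^2+\beta z}U.
\]
Then~\eqref{eq:boundary} is impossible, and~\eqref{eq:interior} gives
$U_{11}\le C(a+b+\beta)$.
\end{proof}

\subsection{Higher-order estimates}

\begin{proposition}\label{prop:longtime}
We have $T=\infty$. For each $\varepsilon>0$, every derivative of $U$ is
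bounded on $\Ob\times[\varepsilon,\infty)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:C2} bounds $U_t$, and then~\eqref{eq:kernel} bounds
$\eta'$. By interpolation, $|DU(x,t)-DU(x,s)|\le C|t-s|^{1/2}$. So $U$, $DU$
and $\eta e^\psi$ are uniformly Lipschitz for the parabolic distance.

On a compact set $\{C^{-1}I\le M\le CI\}$, the concave function $-1/\det M$ is
the infimum of its tangent affine functions at points of that set. This
infimum is concave and uniformly elliptic on all symmetric matrices. Hence
(P2) applies to any equation
\begin{equation}\label{eq:model}
 v_t=v-\frac q{\det(D^2v+S)}
\end{equation}
in which $v,q,S$ are bounded and parabolically Lipschitz, $q\ge C^{-1}$, and
$C^{-1}I\le D^2v+S\le CI$. This covers~\eqref{eq:scalar} away from
$\partial\Omega$.

Near $\partial\Omega$ we reflect. Write $x=\omega/\tau$ with
$\omega\in\mathbb S^{n-1}$ and $1/R\le\tau\le2/R$, and put
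$v(\omega,\tau,t)=\tau U(x,t)$. Then $v_\tau=z$. Let $g$ be the round metric
of $\mathbb S^{n-1}$, and give the cylinder the metric $g+\dd\tau^2$, with
connection $\bar\nabla$. The tensor $M=\bar\nabla^2v+(\omega\cdot DU)\,g$
satisfies
\[
 M\bigl((\zeta,s),(\zeta,s)\bigr)=\tau^{-1}D^2U(\zeta-sx,\zeta-sx)
 \qquad(\zeta\perp\omega,\ s\in\mathbb R).
\]
Thus $C^{-1}I\le M\le CI$, $\det M=\tau^{-n-2}\det D^2U$, and
\[
 v_t=v-\frac{\eta\,\tau^{-n-1}e^\psi}{\det M}.
\]
Extend $v$, $\omega\cdot DU$ and $\tau^{-n-1}e^\psi$ evenly across $\tau=1/R$.
As $v_\tau=0$ there, the extension of $v$ is $C^{2,1}$. It solves the same
equation, because the reflection is an isometry that preserves $g$. In local
coordinates this equation has the form~\eqref{eq:model}.

We thus have a uniform $\mathcal C^{2+\alpha}$ bound on $\Ob$ for
$t\ge\varepsilon/2$. Lemma~\ref{lem:short} then bounds all derivatives for
$t\ge\varepsilon$. If $T$ were finite, $U(\cdot,t)$ would converge smoothly to
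an admissible function as $t\to T$, and Lemma~\ref{lem:short} would continue
the solution.
\end{proof}

\section{Convergence and proofs of the main results}\label{sec:convergence}

\subsection{Stationary subsequences}

\begin{proof}[Proofs of Theorems~\ref{thm:even} and~\ref{thm:barrier}]
Lemma~\ref{lem:lower} and Proposition~\ref{prop:longtime} give a solution for
all time. For $\eta\equiv1$ it is unique by Lemma~\ref{lem:comparison}.
By~\eqref{eq:low}, $J-V_G$ is bounded, so~\eqref{eq:monotone} provides
$t_j\to\infty$ along which $\int w^2\,\dd m\to0$.

After passing to a subsequence, $U(\cdot,t_j)$ converges in $C^\infty(\Ob)$,
and so does $X$ by~\eqref{eq:chart}. The limit is admissible
by~\eqref{eq:low} and Proposition~\ref{prop:C2}, and it has $w=0$. This
is~\eqref{eq:problem} with $1/c=\lim\eta(t_j)$. In the case of
Theorem~\ref{thm:even}, evenness and the values of $\mathcal N$, $\mathcal D$
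and $V_G$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scales}]
For any $\Sigma_0$, the hypotheses of Theorem~\ref{thm:barrier} hold when
$s_-$ is small and $s_+$ is large.
\end{proof}

\subsection{Uniqueness and convergence of the flow}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By~\eqref{ass:U}, the function $a\mapsto a^{n+\delta_*}\phi(as)G(ay)$ is
nonincreasing. So the hypothesis of Corollary~\ref{cor:scales} holds, and
Theorem~\ref{thm:barrier} applies to every $\Sigma_0$. Let $U_*$ be a
stationary solution, so that $H[U_*]=U_*$. The same monotonicity gives
\[
 H[aU_*]\ge a^{1+\delta_*}U_*\quad(a\ge1),\qquad
 H[aU_*]\le a^{1+\delta_*}U_*\quad(0<a\le1).
\]
The equation $a'=a-a^{1+\delta_*}$ has the solutions
\[
 a(t)=\bigl(1+(a(0)^{-\delta_*}-1)e^{-\delta_*t}\bigr)^{-1/\delta_*}.
\]
Thus $a(t)U_*$ is a supersolution if $a(0)>1$, and a subsolution if $a(0)<1$.
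Any solution $U$ starts between two such functions.
Lemma~\ref{lem:comparison} therefore gives
\[
 |U-U_*|\le Ce^{-\delta_*t}.
\]
Applied to a second stationary solution, this proves uniqueness.

Finally, $Z=U-U_*$ satisfies~\eqref{eq:robin} and, by~\eqref{eq:linear}, the
equation $Z_t=Z+\mathcal PZ$. By Propositions~\ref{prop:C2}
and~\ref{prop:longtime}, this equation is uniformly parabolic, and all
derivatives of its coefficients are bounded for $t\ge1/2$. Applying (P1) on
$[t-\frac12,t]$, we find that every derivative of $Z$ in space and time is
$O(e^{-\delta_*t})$. With~\eqref{eq:chart}, this proves~\eqref{eq:rates}.
\end{proof}

\begin{remark}
The rate in~\eqref{eq:rates} cannot be improved. Take $\phi(s)=s^{1-p}$ and
$G(y)=|y|^{q-n-1}$ with $p>q$. Then~\eqref{ass:U} holds with equality for
$\delta_*=p-q$, and the functions $a(t)U_*$ above are exact solutions.
\end{remark}

\end{document}
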